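\documentclass{amsart}

\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ass}{\mathbf{a}}
\newcommand{\vin}{\mathsf{in}}
\newcommand{\vout}{\mathsf{out}}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Aufhebung in the gros toposes of Algebraic Geometry}
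\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the sequence of dimensions obtained by iterating Lawvere's Aufhebung in the Gaeta, Zariski and \'etale toposes of an algebraically closed field of characteristic~$0$. In the first two the sequence stops at $0$: level~$1$ does not exist. In the \'etale topos, level~$1$ is the topos of sheaves on smooth curves and level~$2$ is the whole topos. We also answer Lawvere's question about the Aufhebung of the infinitesimal level~$\epsilon$. It is the whole topos in all three cases, because every space is the space of sections of a map between $\epsilon$-skeletal spaces.
\end{abstract}

\maketitle

\section{Introduction}

Any two points of an irreducible algebraic variety lie on an irreducible curve. For Mumford this is a lemma on the way to the theorem of the cube \cite[\S 6]{Mumford}. For Lawvere, a fact of this kind is the very definition of dimension one: ``if two points of any space can be connected by anything, then they can be connected by a curve'' \cite[Section~II]{Lawvere91}. In this paper we determine what becomes of that definition, and of its iterates, in the toposes of Algebraic Geometry.

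Let us recall the setting. A \emph{level} of a topos $\calE$ is a subtopos $l : \calL \to \calE$ whose inverse image has a left adjoint $l_!$. It embeds $\calL$ in $\calE$ in two ways: $l_*$ gives the \emph{$l$-sheaves}, or $l$-coskeletal objects, and $l_!$ gives the \emph{$l$-skeletal} objects, thought of as the spaces of dimension at most $l$. The levels of a Grothendieck topos form a complete lattice \cite{KellyLawvere}, with least element $-\infty$ and largest element $\infty = \calE$. A level $m \geq l$ is \emph{way-above} $l$ if all $l$-skeletal objects are $m$-sheaves. If there is a least such $m$, it is the \emph{Aufhebung} of $l$. Starting from $-\infty$ and taking the Aufhebung for as long as it exists, one obtains \emph{level~$0$}, \emph{level~$1$}, \emph{level~$2$}, and so on.

The known calculations concern presheaves on combinatorial sites: graphic monoids \cite{Lawvere02}, ball complexes \cite{Roy}, and simplicial and cubical sets \cite{KRRZ}. Symmetric simplicial sets, the subject of Lawvere's fourth open problem, were settled by Hora, Kamio and Maehara \cite{HKM}. In these last three toposes the Aufhebung roughly doubles the dimension. Level~$1$ is described for a class of presheaf toposes in \cite{MenniMonic}. Menni \cite{MenniSuccessive} introduces a more tractable `successor' for sites with split-epi/mono factorizations, and judges the Aufhebung of the gros Zariski topos and its relatives to be out of reach.

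One question about these toposes is already explicit in \cite{Lawvere91}. Lawvere points out there that finite-dimensional local algebras give rise to an infinitesimal level, and asks for ``the calculation of the Aufhebung of dimension~$\epsilon$''. Marmolejo and Menni \cite{MM} give a precise definition of level~$\epsilon$ and identify it in the complex Gaeta and Zariski toposes. To our knowledge its Aufhebung has not been calculated, and neither has level~$1$ in those toposes.

Two earlier results suggest that infinitesimal spaces should be hard to confine to a subtopos. Lawvere \cite{LawvereEuler} recovers the line from the endomaps of an infinitesimal space. Menni \cite{MenniInf} proves that a sufficiently cohesive topos over a Boolean base is weakly generated, in the sense of \cite{Lawvere07}, by objects with a single point; that is, no proper subtopos contains them all. This does not settle Lawvere's question, because an object with a single point need not be $\epsilon$-skeletal: consider the line with all its points identified.

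We work over an algebraically closed field of characteristic~$0$, and Section~\ref{SecLevels} collects what we need about levels in its Gaeta, Zariski and \'etale toposes. In Section~\ref{SecOne} we prove that the first two have no level~$1$ (Theorem~\ref{ThmNoOne}). The curves of even genus suffice to connect every connected space, and so do the curves of odd genus, but the meet of the two resulting levels is $0$. In the \'etale topos the obstruction disappears: level~$1$ is given by the smooth curves, and every level is either below $\epsilon$ or above $1$ (Theorem~\ref{ThmOne}).

In Section~\ref{SecEpsilon} we show that, in all three toposes, every space is the space of sections of a map between $\epsilon$-skeletal spaces (Theorem~\ref{ThmSections}). So the Aufhebung of $\epsilon$, and of every level above it, is $\infty$. In particular, for the levels given by Krull dimension, `$n$-skeletal' never implies `$m$-coskeletal'.

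The remaining sections calculate level~$2$ of the \'etale topos. Smooth curves are not above $\epsilon$, and a different argument is needed. In Section~\ref{SecMachines} we show that the failure of a map to have a local section at a given point is recognized by a register machine with finitely many instructions. In Section~\ref{SecLines} we show that any such machine is simulated by a colimit of affine lines along power maps. In Section~\ref{SecTwo} we deduce that no proper subtopos of the \'etale topos contains the colimits of lines (Theorem~\ref{ThmLines}). The whole sequence in that topos is therefore
\[ -\infty \ < \ 0 \ < \ 1 \ < \ 2 = \infty , \]
and the Aufhebung is determined for every level that does not lie strictly between $0$ and $\epsilon$.

\section{Levels in gros toposes}
\label{SecLevels}

Fix an algebraically closed field $k$ of characteristic $0$. Algebras are commutative $k$-algebras and unadorned tensor products are over $k$. Let $\calA$ be a small version of the category of affine schemes of finite type over $k$. A \emph{point} of $Y$ is a map $\Spec k \to Y$. \emph{Smooth curves} are affine and connected, and the genus of a smooth curve is that of its projective model.

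We consider three subcanonical topologies on $\calA$. Their covers are the finite jointly surjective families of, respectively, open-and-closed immersions, open immersions, and \'etale maps. The corresponding toposes of sheaves are the \emph{Gaeta}, \emph{Zariski} and \emph{\'etale} toposes, and we call them the \emph{gros toposes}. Throughout, $\calE$ is one of them, `cover' and `locally' refer to its topology, and $\ass$ is sheafification.

For a presheaf $X$ and a finitely generated algebra $R$ we write $X(R)$ for $X(\Spec R)$, and we extend this notation to all algebras by filtered colimits. If $R$ is a strictly henselian local ring then $X(R) \to (\ass X)(R)$ is a bijection.

For a level $l$ of $\calE$ let $\rmC_l X$ be the image of the counit $l_! l^* X \to X$. It is the least $l$-dense subobject of $X$ and it is natural in $X$; this is the principal comonad of \cite[Section~2]{MenniSuccessive}. Let $\calI_l$ be the class of maps $Y \to X$ in $\calA$ that factor through $\rmC_l X$. The next lemma adapts to sheaves part of the description of levels by idempotent ideals in \cite{KellyLawvere}.

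\begin{lemma}\label{LemIdeal}
For levels $l$, $m$ of $\calE$ the following hold.
\begin{enumerate}
\item The class $\calI_l$ is a two-sided ideal, and it contains every map that is locally in it.
\item We have $l \leq m$ if and only if $\calI_l \subseteq \calI_m$.
\item Let $(g_i : X_i \to X)$ be either a cover or the family of all maps in $\calI_l$ with codomain $X$. Then every map in $\calI_l$ with codomain $X$ is locally of the form $g_i h$ with $h \in \calI_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item holds because $\rmC_l X$ is a subsheaf of $X$, naturally in $X$. For the second, $l \leq m$ means that every $m$-dense subobject of a representable $X$ is $l$-dense, that is, $\rmC_l X \leq \rmC_m X$. For the third, the image of $\sum_i X_i \to X$ is $l$-dense in either case. Hence so is the image of $\sum_i \rmC_l X_i \to X$, which therefore contains $\rmC_l X$.
\end{proof}

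Say that a full subcategory $\calD$ of $\calA$ is \emph{closed under covers} if it contains the domain of each member of each cover of its objects.

\begin{lemma}\label{LemSubcat}
If $\calD$ is closed under covers then restriction $\calE \to \mathrm{Sh}(\calD)$ is the inverse image of a level. Every colimit in $\calE$ of objects of $\calD$ is skeletal for this level, and its ideal consists of the maps that locally factor through objects of $\calD$.
\end{lemma}
\begin{proof}
The members of a cover of an object of $\calD$, and their fibre products, lie in $\calD$. So restriction of presheaves commutes with sheafification. It follows that restriction of sheaves preserves limits and colimits, and so has both adjoints. The left one is left Kan extension followed by $\ass$. Its unit is invertible because this is so for the Kan extension. Hence the left adjoint is fully faithful, and then so is the right one. Finally, the left adjoint preserves representables and colimits, and the skeleton of $X$ is the colimit of all $D \to X$ with $D$ in $\calD$.
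\end{proof}

\begin{example}[Level $0$]
The finite sums of points determine a level whose skeletal objects are the constant sheaves. The terminal object has only two subobjects, so $\rmC_l 1 = 1$ for every $l \neq -\infty$, and every such $l$ is above this level. The initial object is a sheaf for it, since non-empty schemes have points. So this level is the Aufhebung of $-\infty$; compare \cite[Corollary~4.5]{LawvereMenni}.
\end{example}

\begin{example}[Level $\epsilon$ and the Krull levels]
The schemes of dimension at most $n$ determine a level $\kappa_n$, and $\kappa_0 < \kappa_1 < \cdots < \infty$. The level $\kappa_0$, determined by the finite schemes, is the topos of presheaves on the spectra of finite-dimensional local algebras. It is Lawvere's level $\epsilon$, as identified in \cite{MM} for the complex Gaeta and Zariski toposes. We write $\epsilon = \kappa_0$ in all cases.
\end{example}

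\begin{example}[Levels of curves]
The schemes whose components are points or smooth curves determine a level $\gamma$. In the Gaeta and Zariski toposes we may also allow only points and curves of even genus, or only points and curves of odd genus. This gives two further levels $\gamma_{\mathrm{even}}$ and $\gamma_{\mathrm{odd}}$.
\end{example}

\section{Level 1}
\label{SecOne}

Call a function on the points of a scheme \emph{locally constant} if it is constant on each connected component. We begin with the form taken in our sites by the criterion of Lawvere and Roy (see \cite[Section~2]{MM}).

\begin{lemma}\label{LemCriterion}
A level $l \geq 0$ is way-above $0$ if and only if the following holds for every $Y$ in $\calA$: a function $\varphi$ on $Y(k)$ is locally constant whenever $\varphi f$ is locally constant for every $f : Z \to Y$ in $\calI_l$.
\end{lemma}
\begin{proof}
An $l$-dense subobject $S$ of $Y$ contains all the points of $Y$. So a map from $S$ to the constant sheaf on a set $A$ is the same as a function $\varphi : Y(k) \to A$ such that $\varphi f$ is locally constant for every $f$ in $S$. Such a map has at most one extension to $Y$, and it has one exactly when $\varphi$ is locally constant. The condition for the least $S$ implies it for all others.
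\end{proof}

In particular no level below $\epsilon$ is way-above $0$, since for $l = \epsilon$ every $\varphi$ satisfies the hypothesis.

\begin{lemma}\label{LemCurvesConnect}
The level $\gamma$ is way-above $0$. In the Gaeta and Zariski toposes, so are $\gamma_{\mathrm{even}}$ and $\gamma_{\mathrm{odd}}$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a function on $Y(k)$ that is constant along every map from a smooth curve. Taking normalizations, $\varphi$ is constant on every irreducible closed curve in $Y$. By the lemma in \cite[\S 6]{Mumford} quoted in the Introduction, it is constant on irreducible components, and hence locally constant. This proves the claim for $\gamma$.

For the other two levels it is enough to know that every smooth curve is the image of smooth curves of both parities. Consider its projective model, of genus $g$, and choose $2b$ distinct points on it, with $b \geq 1$. Their sum is divisible by $2$ in the Picard group, so they form the branch locus of a connected double cover. This has genus $2g - 1 + b$, and we may choose $b$ freely.
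\end{proof}

\begin{theorem}\label{ThmNoOne}
In the Gaeta and Zariski toposes, the meet of the levels $\gamma_{\mathrm{even}}$ and $\gamma_{\mathrm{odd}}$ is $0$. Hence level~$0$ has no Aufhebung.
\end{theorem}
\begin{proof}
Let $l$ be a level below both. We first show that every map in $\calI_l$ whose domain is a smooth curve $C$ is constant. If not then, composing with a suitable function, we obtain a non-constant $f : C \to \Aff^1$ in $\calI_l$.

Let $n \geq 1$. By Lemma~\ref{LemIdeal}(3), the restriction of $f$ to some non-empty open subset of $C$ is a composite $g_1 \cdots g_n$ of maps in $\calI_l$. The residue fields at the successive images of the generic point of $C$ form a tower
\[ k(f) = F_0 \subseteq F_1 \subseteq \cdots \subseteq F_n = k(C). \]
The map $g_i$ belongs to the ideals of both $\gamma_{\mathrm{even}}$ and $\gamma_{\mathrm{odd}}$. So it locally factors through points and smooth curves whose genus has the parity of $i$. As $F_{i-1} \neq k$, there is a field $F'_i$ between $F_{i-1}$ and $F_i$ that is the function field of such a curve. Consecutive fields $F'_i \subseteq F'_{i+1}$ have different genera, so they are different. Therefore $[k(C) : k(f)] \geq 2^{n-1}$ for all $n$, which is absurd.

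Now let $f$ be any map in $\calI_l$. Locally $f = gh$ with $g, h \in \calI_l$, and $h$ locally factors through points and smooth curves. So locally $f = g' h'$, where $g'$ is in $\calI_l$ and has a point or a smooth curve as its domain. Then $g'$ is constant, so $f \in \calI_0$. This proves that $l \leq 0$.

By Lemma~\ref{LemCurvesConnect}, an Aufhebung of $0$ would be such a level $l$. But $0$ is not way-above itself.
\end{proof}

In other words, the least subtopos way-above $0$, studied in \cite{MenniLeast} as the `weak Aufhebung', is not essential in these toposes. The \'etale topology does not see the genus, and there the outcome is different.

\begin{theorem}\label{ThmOne}
Every level of the \'etale topos is either below $\epsilon$ or above $\gamma$. Hence level~$1$ exists and coincides with $\gamma$.
\end{theorem}
\begin{proof}
Let $l$ be a level. Assume first that every map in $\calI_l$ from a smooth curve is constant, and let $f : Y \to X$ be in $\calI_l$. Then $f$ is constant along every map from a smooth curve to $Y$. As in Lemma~\ref{LemCurvesConnect}, $f$ is locally constant on points. So it factors through a finite subscheme of $X$, and $l \leq \epsilon$.

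Otherwise $\calI_l$ contains a non-constant map $f$ from a smooth curve to $\Aff^1$. After shrinking the curve, $f$ is \'etale. The translates of $f$ are in $\calI_l$ and cover $\Aff^1$, so the identity of $\Aff^1$ is in $\calI_l$.

Let $c$ be a point of a smooth curve $C$. Choose an affine open neighbourhood $U$ of $c$ and an \'etale $\pi : U \to \Aff^1$ such that $c$ is the only point over $0$. Together with the inclusion of $\Aff^1 \setminus \{0\}$, the map $\pi$ forms a cover. Apply Lemma~\ref{LemIdeal}(3) to this cover and to the identity of $\Aff^1$. We obtain an $h : V \to U$ in $\calI_l$ such that $\pi h$ is \'etale and has $0$ in its image. Then $h$ is \'etale and has $c$ in its image. As $c$ varies these maps cover $C$, so the identity of $C$ is in $\calI_l$. Hence $\gamma \leq l$.

Finally, $\gamma$ is way-above $0$ and no level below $\epsilon$ is.
\end{proof}

\section{The Aufhebung of level \texorpdfstring{$\epsilon$}{epsilon}}
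\label{SecEpsilon}

Let $D = \Spec k[t]/(t^3)$. For a map $P \to D$ in $\calE$, let $\Pi P$ be its \emph{space of sections}, that is, the fibre of $P^D \to D^D$ over the identity. So $(\Pi P)(B)$ is the set of elements of $P(B[t]/(t^3))$ lying over $t$. We will see that every space has this form with $P$ infinitesimal. The idea extends the reading of scalars as ratios of infinitesimals in \cite{LawvereEuler}: a whole algebra can be recovered from nilpotents, and the symbol $[a]$ below should be read as $a/\tau$.

\begin{definition}
Let $R$ be an algebra and let $\tau \in R$ satisfy $\tau^3 = 0$. The algebra $\Lambda(R, \tau)$ has a generator $[a]$ for each nilpotent $a \in R$ with $\tau^2 a = 0$. The relations say that $a \mapsto [a]$ is $k$-linear, that $[\tau] = 1$, and that
\[ [a][b] = [c] \quad \text{whenever } ab = \tau c . \]
\end{definition}

This construction is functorial in $(R, \tau)$ and preserves filtered colimits.

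\begin{lemma}\label{LemRatios}
If $t \mapsto \tau$ makes $R$ flat over $k[t]/(t^3)$, then $r \mapsto [\tau r]$ induces a natural isomorphism $R/\tau R \to \Lambda(R, \tau)$.
\end{lemma}
\begin{proof}
By flatness, the annihilator of $\tau^2$ is $\tau R$ and that of $\tau$ is $\tau^2 R$. So the generators are the $[\tau r]$, and $\tau r$ determines $r$ modulo $\tau$. Moreover, $(\tau r)(\tau r') = \tau (\tau r'')$ if and only if $r r' \equiv r''$ modulo $\tau$. Hence $[\tau r] \mapsto r$ defines a homomorphism $\Lambda(R, \tau) \to R/\tau R$.

In the other direction, $r \mapsto [\tau r]$ is a homomorphism. It kills $\tau R$ because $0 \cdot 0 = \tau (\tau^2 r)$ gives $[\tau^2 r] = 0$. The two maps are mutually inverse.
\end{proof}

\begin{theorem}\label{ThmSections}
For every object $X$ of a gros topos there are an $\epsilon$-skeletal object $P$ and a map $P \to D$ such that $\Pi P \cong X$.
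\end{theorem}
\begin{proof}
Define a presheaf $Q$, with an evident map to $D$, by
\[ Q(R) = \{ (\tau, x) \mid \tau \in R, \ \tau^3 = 0, \ x \in X(\Lambda(R, \tau)) \} . \]
The finite-dimensional subalgebras of $R$ form a directed family whose union contains all the nilpotents of $R$. Only nilpotents occur in the definition of $Q(R)$, so $Q(R)$ is the colimit of the values of $Q$ at those subalgebras. Also, any map to $R$ from a finite-dimensional algebra factors through its image. Hence $Q$ is the left Kan extension of its restriction to finite schemes, and so it is a colimit of finite schemes. By Lemma~\ref{LemSubcat}, $P = \ass Q$ is $\epsilon$-skeletal.

Regard $Q$ and $P$ as presheaves on $\calA/D$, so that $P$ is the sheafification of $(R, \tau) \mapsto X(\Lambda(R, \tau))$. The schemes that are flat over $D$ form a subcategory closed under covers. On it, by Lemma~\ref{LemRatios}, $Q$ is the functor $(R, \tau) \mapsto X(R/\tau R)$, which is already a sheaf. As in Lemma~\ref{LemSubcat}, it follows that $P$ and $Q$ agree on that subcategory. Taking $R = B[t]/(t^3)$ and $\tau = t$ we get $(\Pi P)(B) \cong X(B)$, naturally in $B$.
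\end{proof}

\begin{corollary}\label{CorEpsilon}
No proper subtopos of a gros topos contains all the $\epsilon$-skeletal objects. Hence the Aufhebung of every level $l \geq \epsilon$ is $\infty$.
\end{corollary}
\begin{proof}
A subtopos is closed under limits and is an exponential ideal. So if it contains $P$ and $D$ then it contains $\Pi P$. For the second part, $\epsilon$-skeletal objects are $l$-skeletal, so $\infty$ is the only level way-above $l$.
\end{proof}

In particular, for each $m$ there is a $\kappa_0$-skeletal space that is not a $\kappa_m$-sheaf. The bounds of \cite{KRRZ, HKM} have no analogue for Krull dimension.

\section{Sieves recognized by machines}
\label{SecMachines}

Two elements of a colimit are equal when a zigzag joins them, and it is convenient to think of the zigzag as a computation.

\begin{definition}
An \emph{instruction} with $N$ registers is a span $\Aff^N \leftarrow U \to \Aff^N$ in $\calA$. For an algebra $R$, it \emph{allows} the pairs $(\beta, \beta') \in R^N \times R^N$ in the image of $U(R)$. A \emph{machine} is a directed graph, possibly infinite, with two distinguished vertices $\vin$ and $\vout$, whose edges are labelled by members of a \emph{finite} set of instructions with $N$ registers.

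A \emph{configuration} over $R$ is a pair $(v, \beta)$ with $v$ a vertex and $\beta \in R^N$. Let $\sim$ be the least equivalence relation such that $(v, \beta) \sim (v', \beta')$ whenever the label of some edge $v \to v'$ allows $(\beta, \beta')$. The machine \emph{accepts} $\beta$ over $R$ if $(\vin, \beta) \sim (\vout, \beta)$.
\end{definition}

Notice that edges may be traversed backwards, and any number of times.

For the rest of the section fix $Y = \Spec B$ in $\calA$ and a point of $Y$ with maximal ideal $\fm$. Let $H$ be the henselization of $B$ at $\fm$. Call a finitely generated $B$-algebra $B'$ \emph{non-split} if there is no $B$-algebra map $B' \to H$. We want a single machine that recognizes all non-split algebras. A machine can mention only finitely many scalars, so we first show that finitely many are enough. The proof uses a change of coefficient field, as in Cohen's structure theory.

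\begin{lemma}\label{LemConstants}
There are $b_1, \ldots, b_r \in B$ with the following property. For every non-split $B'$ there is a finite system of equations of the forms
\begin{equation}\label{EqForms}
z_i + z_j = z_l, \qquad z_i z_j = z_l, \qquad z_i = b_p
\end{equation}
that has a solution in $B'$ but none in $H$.
\end{lemma}
\begin{proof}
Present $B$ by finitely many generators $x_i \in \fm$ and finitely many relations. Let $k_0 \subseteq k$ be the field generated by the coefficients of the relations, and let $B_0$ be the $k_0$-algebra with the same presentation, so that $B = B_0 \otimes_{k_0} k$. Let $b_1, \ldots, b_r$ consist of $1$, the $x_i$, and those coefficients.

Let $B'$ be non-split. By Artin's theorem \cite[Theorem~6.1]{Artin}, a finite system of polynomial equations over a polynomial ring $k[x]$ that is solvable modulo every power of $(x)$ is solvable in the henselization at the origin. The same follows for the quotient $B$, by adding unknowns. So there is a $\nu \geq 1$ such that no $B$-algebra map $B' \to B/\fm^\nu$ exists. Let $C$ be the quotient of $B_0$ by the $\nu$-th power of $(x)$. It is a finite-dimensional local $k_0$-algebra with residue field $k_0$, and $C \otimes_{k_0} k = B/\fm^\nu$.

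We claim that there is no $B_0$-algebra map $\phi : B' \to C \otimes_{k_0} K$, for any field $K \supseteq k_0$. Suppose that $\phi$ is one. Its restriction to $k$, followed by the residue map, is an embedding $\iota : k \to K$ over $k_0$. In characteristic $0$ every field extension is formally smooth \cite[Theorem~26.9]{Matsumura}. So the residue map has a section $\psi : K \to C \otimes_{k_0} K$ with $\psi \iota = \phi|_k$. The $C$-algebra endomorphism $\theta$ of $C \otimes_{k_0} K$ that extends $\psi$ induces the identity on the associated graded ring, so it is invertible. Now $\theta^{-1} \phi$ is $B_0$-linear and restricts to $1 \otimes \iota$ on $k$. It is therefore a $B$-algebra map
\[ B' \to (B/\fm^\nu) \otimes_{k, \iota} K . \]
Expanding in a basis of $B/\fm^\nu$, such maps are the $K$-points of a scheme of finite type over $k$. By the Nullstellensatz that scheme has a $k$-point, contrary to the choice of $\nu$. This proves the claim.

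Present $B'$ as a $B_0$-algebra, allowing infinitely many generators and relations. Expanding in a basis of $C$, the $B_0$-algebra maps $B' \to C \otimes_{k_0} K$ become the solutions in $K$ of a set of polynomial equations over $k_0$. By the claim these polynomials generate the unit ideal, so finitely many of them do. Hence finitely many of the relations of $B'$ already have no solution in $C \otimes_{k_0} k = B/\fm^\nu$. They have none in $H$, which maps to $B/\fm^\nu$, and they have one in $B'$.

After clearing denominators, the coefficients of these relations are integer polynomials in the $b_p$. Introducing an unknown for each subterm, we may rewrite them in the forms \eqref{EqForms} without affecting their solvability in any $B$-algebra.
\end{proof}

The number of unknowns in these systems is unbounded, whereas the number of registers is fixed. We store all the unknowns in one polynomial in two variables, and read them off along lines through the origin.

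\begin{proposition}\label{PropRecognize}
There are a machine with $N$ registers and a $\beta_0 \in B[s,t]^N$ such that:
\begin{enumerate}
\item the machine accepts $\beta_0$ over $B'[s,t]$ for every non-split $B'$;
\item the machine does not accept $\beta_0$ over $H[[s,t]]$.
\end{enumerate}
\end{proposition}
\begin{proof}
There are \emph{constant} registers named $s, t, b_1, \ldots, b_r$, \emph{control} registers $T, \lambda_1, \lambda_2, \lambda_3$, and one more register $Z$. In $\beta_0$ the constant registers contain the elements they are named after, and the others contain $0$. Each of the following instructions leaves unchanged the registers that it is not said to change.
\begin{itemize}
\item \emph{Start} sets $T = 1$ and $\lambda_1 = \lambda_2 = \lambda_3 = 0$, and changes $Z$ arbitrarily.
\item The \emph{arithmetic} instructions are $T \mapsto tT$ and $\lambda_a \mapsto \lambda_a \pm 1$ for $a = 1, 2, 3$.
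\item A \emph{test} changes nothing, but requires that there exist $w_1, w_2, w_3$ with
\[ Z \equiv w_a T \pmod{s - \lambda_a t} \qquad (a = 1, 2, 3) \]
that satisfy one further equation. There is one test for each of the equations $w_1 + w_2 = w_3$, $w_1 w_2 = w_3$, and $w_1 = b_p$ with $1 \leq p \leq r$.
\item \emph{Stop} changes the non-constant registers arbitrarily.
\end{itemize}

For each system $\Sigma$ of equations \eqref{EqForms} that has no solution in $H$, the graph has a path from $\vin$ to $\vout$, and these paths are otherwise disjoint. If $\Sigma$ has unknowns $z_1, \ldots, z_n$, its path begins with Start followed by $n$ instances of $T \mapsto tT$. Then, for each equation of $\Sigma$ in turn, it uses arithmetic to set $(\lambda_1, \lambda_2, \lambda_3)$ to $(i, j, l)$, or to $(i,i,i)$ for an equation $z_i = b_p$, and performs the corresponding test. It ends with Stop. Each inner vertex of a path thus has \emph{intended} values for the control registers.

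Let $B'$ be non-split. By Lemma~\ref{LemConstants}, some $\Sigma$ as above has a solution $z_1, \ldots, z_n$ in $B'$. By Lagrange interpolation there is a polynomial $f$ over $B'$, of degree less than $n$, with $f(i) = z_i$ for all $i$. Then $Z = t^n f(s/t)$ is in $B'[s,t]$ and $Z \equiv z_i t^n$ modulo $s - it$. Choosing this $Z$ at Start we pass all the tests on the path of $\Sigma$. This proves the first item.

For the second, call a configuration $(v, \beta)$ over $H[[s,t]]$ \emph{regular} if its constant registers are as in $\beta_0$ and one of the following holds:
\begin{itemize}
\item $v = \vin$;
\item $v$ is an inner vertex, the control registers have their intended values, and $Z$ passes every test that precedes $v$ on its path, each with the control values intended for that test.
\end{itemize}
No configuration at $\vout$ is regular. So it is enough to show that, if two configurations are related by an edge, then one is regular if and only if the other is.

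The constant registers never change, so assume that they are as in $\beta_0$. For Start, both configurations are regular. An arithmetic instruction acts injectively on the control registers, because $t$ is not a zero-divisor. So these have their intended values on one side if and only if they do on the other. For a test, the registers do not change and, if the control values are the intended ones, the edge itself shows that $Z$ passes the test.

For Stop we must show that no $Z \in H[[s,t]]$ passes all the tests on the path of $\Sigma$. Given $Z$, let $z_i \in H$ be the coefficient of $t^n$ in $Z(it, t)$. If $Z \equiv w t^n$ modulo $s - it$, then substituting $s = it$ shows that $w(0,0) = z_i$. So if $Z$ passed all the tests then $z_1, \ldots, z_n$ would solve $\Sigma$ in $H$, which is impossible.
\end{proof}

\section{Machines as colimits of lines}
\label{SecLines}

A zigzag in a colimit of lines has a single register, and the only operations that we will use on it are the powers $w \mapsto w^j$. In this section we show that this is enough, provided that we first tensor with a suitable finite-dimensional algebra. We start by simplifying the instructions.

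A \emph{filter} on $E = k^N$ is a pair $(q, E')$, where $q : E \to F$ is a homogeneous quadratic map to a finite-dimensional vector space and $E' \subseteq E$ is a subspace. We regard it as the instruction that allows $(\beta, \beta')$ when
\[ q(\beta) = q(\beta') = 0 \quad \text{and} \quad \beta - \beta' \in R \otimes E' . \]
If $q = 0$ and $E'$ is spanned by some of the coordinates, the filter \emph{forgets} those registers. If $E' = 0$, it \emph{checks} the equation $q = 0$.

\begin{lemma}\label{LemFilters}
For every machine $M$ there is a machine $M^+$ whose labels are filters and such that, over any algebra, $M$ accepts $\beta$ if and only if $M^+$ accepts $\beta^+ = (1, \beta, 0, \ldots, 0)$.
\end{lemma}
\begin{proof}
Adding coordinates, we may present each instruction $U$ of $M$ as a closed subscheme of $\Aff^N \times \Aff^N \times \Aff^{N'}$ defined by equations of degree at most $2$, with the same $N'$ for all $U$. The registers of $M^+$ are $(h, \beta, \beta', \delta)$ in $\Aff^1 \times \Aff^N \times \Aff^N \times \Aff^{N'}$, and we use $h$ to make equations homogeneous of degree $2$. Replace each edge $v \to v'$ with label $U$ by a path $v \to v_1 \to v_2 \to v_3 \to v_4 \to v'$ with labels
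\[ \text{forget } \beta', \delta; \quad \text{check } (\beta, \beta', \delta) \in U; \quad \text{forget } \beta, \delta; \quad \text{check } \beta = \beta'; \quad \text{forget } \beta', \delta . \]
If $U$ allows $(\beta_1, \beta_2)$ then this path leads from $(v, \beta_1^+)$ to $(v', \beta_2^+)$.

Conversely, no filter changes $h$. To a configuration of $M^+$ with $h = 1$ assign the configuration of $M$ given by $(v, \beta)$ at $v$ and $v_1$, by $(v', \beta')$ at $v_2$ and $v_3$, and by $(v', \beta)$ at $v_4$ and $v'$. Each of the five edges relates configurations with equivalent images.
\end{proof}

We also need to control roots over non-reduced rings. We write $O(x^i)$ for an unspecified multiple of $x^i$.

\begin{lemma}\label{LemOrder}
Let $R$ be a finite product of Noetherian local algebras, let $j, d \geq 1$, and let $w \in R[x]$. If $w^j = \mu x^{jd} + O(x^{jd+1})$ for a unit $\mu$ of $R$, then $w = \mu' x^d + O(x^{d+1})$ for a unit $\mu'$ of $R$.
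\end{lemma}
\begin{proof}
We may assume that $R$ is local, with maximal ideal $\mathfrak{n}$. The result holds over the residue field. So $w = w_1 + w_2$, where $w_1 = \mu' x^d + O(x^{d+1})$ with $\mu'$ a unit, and $w_2$ has degree less than $d$ and coefficients in $\mathfrak{n}$.

Suppose that those coefficients are in $\mathfrak{n}^i$ with $i \geq 1$. Modulo $\mathfrak{n}^{i+1}$ we have $w^j = w_1^j + j w_1^{j-1} w_2$, so $x^{jd}$ divides $w_1^{j-1} w_2$. As $\mu'$ is a unit, $x^d$ divides $w_2$ modulo $\mathfrak{n}^{i+1}$. So the coefficients of $w_2$ are in $\mathfrak{n}^{i+1}$. By Krull's intersection theorem, $w_2 = 0$.
\end{proof}

Now fix a machine $M$ whose labels are filters on $E = k^N$. Repeating some filters if necessary, index them as $(q_d : E \to F_d, \, E_d)$ for $n \leq d < 2n$, with $n \geq 2$, and assign an index to each edge. In what follows $d$ always lies in this range.

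Let $F = \bigoplus_d F_d$ and $q = (q_d) : E \to F$. Let $A = k \oplus E \oplus F$ be the graded algebra, concentrated in degrees $0$, $1$, $2$, in which $\beta^2 = q(\beta)$ for all $\beta \in E$. For any algebra $R$, the multiplicative group $1 + R \otimes (E \oplus F)$ is uniquely divisible. For $\beta \in R \otimes E$ and rational $\rho$ we have
\[ (1 + \beta)^\rho = 1 + \rho \beta + \tbinom{\rho}{2} q(\beta) . \]
Consider the subspace $A_d = k \oplus E \oplus \bigoplus_{d' \neq d} F_{d'}$ of $A$. For $\rho \neq 0, 1$, the formula above shows that
\begin{equation}\label{EqCheck}
(1 + \beta)^\rho \in R \otimes A_d \quad \text{if and only if} \quad q_d(\beta) = 0 .
\end{equation}

Let $L$ be a positive common multiple of $n, \ldots, 2n-1$, and put
\[ a_d = nL/d, \qquad c_d = (n+1)L/d . \]
Let $\Gamma = k[\sigma]/(\sigma^n - 1) \cong k^n$. The elements $\sigma^d$ form a basis of $\Gamma$. Choose $\omega_d \in \Gamma$ with $\omega_d^{L/d} = \sigma^d$. Then
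\[ \omega_d^{a_d} = 1 \qquad \text{and} \qquad \omega_d^{c_d} = \sigma^d . \]
Inside $(\Gamma \otimes A)[x]/(x^{(n+1)L+1})$ consider
\[ G = k \ \oplus \bigoplus_{n \leq d < 2n} \omega_d A_d \, x^d \ \oplus \bigoplus_{2n \leq i \leq (n+1)L} (\Gamma \otimes A) \, x^i
\qquad \text{and} \qquad
I = \bigoplus_{n \leq d < 2n} \sigma^d E_d \, x^{(n+1)L} . \]
A product of two elements of $G$ of positive degree has degree at least $2n$, so $G$ is a subalgebra. The subspace $I$ lies in the top degree, so it is an ideal of $G$. Let $W = G/I$. It is a finite-dimensional local algebra. For $\beta \in R \otimes E = R^N$ define
\[ u(\beta) = (1 + \beta)^{n/(n+1)} x^{nL} \ \in \ R \otimes W . \]
The intuition is that extracting an $a_d$-th root of $u(\beta)$ checks $q_d(\beta) = 0$, and that raising the root to the power $c_d$ forgets $E_d$.

Accordingly, take a copy $\Aff_v$ of the affine line for each vertex $v$ of $M$. For each edge $e : v \to v'$ of index $d$ take three more copies, joined by power maps with the indicated exponents:
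\[ \Aff_v \xleftarrow{\ a_d \ } \Aff_e^- \xrightarrow{\ c_d \ } \Aff_e \xleftarrow{\ c_d \ } \Aff_e^+ \xrightarrow{\ a_d \ } \Aff_{v'} . \]
Let $P$ be the colimit of the resulting diagram in the category of presheaves. For an element $w$ of an algebra, write $[v, w]$ for the element of $P$ that it determines through $\Aff_v$.

\begin{proposition}\label{PropSimulate}
If $M$ accepts $\beta$ over $R$ then $[\vin, u(\beta)] = [\vout, u(\beta)]$ in $P(R \otimes W)$. The converse holds if $R$ is Noetherian and local.
\end{proposition}
\begin{proof}
Let $e : v \to v'$ have index $d$, and suppose that its filter allows $(\beta, \beta')$. By \eqref{EqCheck},
\[ w = \omega_d (1 + \beta)^{1/c_d} x^d \qquad \text{and} \qquad w' = \omega_d (1 + \beta')^{1/c_d} x^d \]
belong to $R \otimes G$. Their $a_d$-th powers are $u(\beta)$ and $u(\beta')$. Their $c_d$-th powers differ by $\sigma^d (\beta - \beta') x^{(n+1)L}$, which is in $R \otimes I$. Hence $[v, u(\beta)] = [v', u(\beta')]$, and the first statement follows.

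Now let $R$ be Noetherian and local, and let $\calC$ be an equivalence class of configurations over $R$. For an edge $e : v \to v'$ of index $d$, say that $\beta$ is \emph{$e$-admissible} if $q_d(\beta) = 0$ and $(v, \beta) \in \calC$. The filter allows $(\beta, \beta)$ whenever $q_d(\beta) = 0$, so we may replace $v$ by $v'$ in this definition. If $\beta$ is $e$-admissible and the filter allows $(\beta, \beta')$, then $\beta'$ is $e$-admissible.

Call an element of $R \otimes W$ \emph{good} at a line of the diagram if, for some unit $\mu$ of $R$ and some $\beta$, it has the following form:
\[
\begin{array}{lll}
\text{at } \Aff_v : & \mu (1 + \beta)^{n/(n+1)} x^{nL} + \text{higher terms}, & \text{with } (v, \beta) \in \calC; \\[3pt]
\text{at } \Aff_e^{\pm} : & \mu \, \omega_d (1 + \beta)^{1/c_d} x^d + \text{higher terms}, & \text{with } \beta \text{ $e$-admissible}; \\[3pt]
\text{at } \Aff_e : & \mu \, \sigma^d (1 + \beta) x^{(n+1)L}, & \text{with } \beta \text{ $e$-admissible}.
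\end{array}
\]
We claim that, for each map $w \mapsto w^j$ of the diagram, $w$ is good if and only if $w^j$ is good. If $w$ is good then so is $w^j$, by direct calculation.

Assume that $w^j$ is good, where $j$ is $a_d$ or $c_d$, and lift $w$ to $R \otimes G$. The elements of $R \otimes I$ lie in the top degree and have nilpotent coefficients. So the $j$-th power of the lift is a unit of $R \otimes \Gamma \otimes A$ times $x^{jd}$, plus higher terms. By Lemma~\ref{LemOrder}, the lift is a unit times $x^d$, plus higher terms. By the definition of $G$ in degree $d$,
\[ w = \mu \, \omega_d \, \alpha \, x^d + \text{higher terms}, \]
where $\mu$ is a unit of $R$, and $\alpha$ belongs to both $1 + R \otimes (E \oplus F)$ and $R \otimes A_d$. There are two cases.

If $j = a_d$, the leading coefficients of $w^j$ give $\mu^j \alpha^j = \mu' (1 + \beta)^{n/(n+1)}$, where $\mu'$ is a unit and $(v, \beta)$ or $(v', \beta)$ is in $\calC$. Comparing components in $R$ we find $\mu^j = \mu'$. By uniqueness of roots, $\alpha = (1 + \beta)^{1/c_d}$. Then $q_d(\beta) = 0$ by \eqref{EqCheck}, so $\beta$ is $e$-admissible and $w$ is good.

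If $j = c_d$, there are a unit $\mu'$ and an $e$-admissible $\beta$ such that
\[ \sigma^d \bigl( \mu^j \alpha^j - \mu' (1 + \beta) \bigr) x^{(n+1)L} \in R \otimes I . \]
The powers of $\sigma$ that occur in $I$ are linearly independent, so $\mu^j \alpha^j - \mu' (1 + \beta) \in R \otimes E_d$. Hence $\mu^j = \mu'$ and $\alpha^j = 1 + \beta'$ with $\beta' - \beta \in R \otimes E_d$. Then $\alpha = (1 + \beta')^{1/c_d}$, and $q_d(\beta') = 0$ by \eqref{EqCheck}. So $\beta'$ is $e$-admissible and $w$ is good. This proves the claim.

The set $P(R \otimes W)$ is the colimit of the sets of $(R \otimes W)$-points of the lines. By the claim, goodness depends only on the image in that set. Take for $\calC$ the class of $(\vin, \beta)$, so that $u(\beta)$ is good at $\Aff_{\vin}$. If $[\vin, u(\beta)] = [\vout, u(\beta)]$ then $u(\beta)$ is good at $\Aff_{\vout}$. Since its coefficient of $x^{nL}$ determines $\beta$, this means that $(\vout, \beta) \in \calC$.
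\end{proof}

\section{Level 2}
\label{SecTwo}

We can now combine the two previous sections.

\begin{theorem}\label{ThmLines}
If a subtopos of a gros topos $\calE$ contains every colimit in $\calE$ of a diagram of affine lines, then it contains the \'etale topos.
\end{theorem}
\begin{proof}
Let $S$ be a sieve on $Y = \Spec B$ that is covering for the given subtopos. We must show that $S$ is covering for the \'etale topology. If it is not, then some point of $Y$ is not in the image of any \'etale member of $S$. Let $H$ be the henselization at that point. Every $\Spec B' \to Y$ in $S$ is non-split, because a $B$-algebra map $B' \to H$ would factor through an \'etale neighbourhood of the point, which would then belong to $S$.

Take the machine and the element $\beta_0$ given by Proposition~\ref{PropRecognize}. By Lemma~\ref{LemFilters} we may assume that the labels of the machine are filters. Let $W$, $u$ and $P$ be as in Section~\ref{SecLines}. The sheaf $\ass P$ is a colimit of lines, so it belongs to the subtopos.

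The elements $[\vin, u(\beta_0)]$ and $[\vout, u(\beta_0)]$ of $P(B[s,t] \otimes W)$ determine two maps
\[ Y \times \Aff^2 \times \Spec W \rightrightarrows \ass P . \]
By Propositions~\ref{PropRecognize}(1) and~\ref{PropSimulate}, they agree on $Y' \times \Aff^2 \times \Spec W$ for every $Y' \to Y$ in $S$. That is, they agree on the dense subobject $S \times \Aff^2 \times \Spec W$. As $\ass P$ is in the subtopos, they are equal.

Let $R = H[[s,t]]$. It is a Noetherian henselian local ring with residue field $k$, and so is $R \otimes W$. Hence $(\ass P)(R \otimes W) = P(R \otimes W)$, and the two elements are equal in this set. By Proposition~\ref{PropSimulate} the machine accepts $\beta_0$ over $R$. This contradicts Proposition~\ref{PropRecognize}(2).
\end{proof}

\begin{corollary}\label{CorTwo}
In the \'etale topos, the Aufhebung of a level $l$ is
\[
\begin{cases}
0, & \text{if } l = -\infty; \\
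\gamma, & \text{if } l = 0; \\
\infty, & \text{if } l = \epsilon \text{ or } l \not\leq \epsilon .
\end{cases}
\]
In particular, level~$2$ is the whole topos.
\end{corollary}
\begin{proof}
If $l \not\leq \epsilon$ then $l \geq \gamma$ by Theorem~\ref{ThmOne}. So colimits of lines are $l$-skeletal, and Theorem~\ref{ThmLines} shows that $\infty$ is the only level way-above $l$. The other cases were treated in Section~\ref{SecLevels}, Theorem~\ref{ThmOne} and Corollary~\ref{CorEpsilon}.
\end{proof}

\begin{example}[The formal line]
The proof of the first part of Proposition~\ref{PropSimulate} uses only nilpotent elements. So that result, and hence Theorem~\ref{ThmLines}, remain true if each line is replaced by the union of the subschemes $\Spec k[x]/(x^i)$. The finite sums of these schemes determine a level strictly between $0$ and $\epsilon$. In the \'etale topos its Aufhebung is also $\infty$.
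\end{example}

\begin{remark}
We have not determined the Aufhebung of an arbitrary level strictly between $0$ and $\epsilon$. In the Gaeta and Zariski toposes we also leave open the levels that are incomparable with $\epsilon$, although Theorem~\ref{ThmLines} shows that no Krull level is way-above $\gamma$ there. What the results do show is that iterating the Aufhebung never reaches a Krull level in any of the three toposes. An inductive description of Krull dimension in terms of levels requires a different operation, perhaps of the kind proposed in \cite{MenniSuccessive}.
\end{remark}

\end{document}
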